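# A short proof of the shuffle presentation of quantum loop groups of quivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neguţ, Sala and Schiffmann proved that the shuffle algebra of an arbitrary quiver, defined by three-variable wheel conditions, is presented by degree-one generators with quadratic and cubic relations. We give an elementary proof that establishes generation and completeness of the relations in one induction. It uses no pairing, no contour integrals and no estimates. It also covers their theorem for specialized parameters, under a weaker hypothesis.

## 1. Statement and earlier work

### 1.1. The two algebras

Let $(I,E)$ be a finite quiver, with loops and multiple edges allowed, and let $\bar E=E\sqcup E^*$ be its doubled edge set. Let $K$ be a field of characteristic $0$. Fix $q\in K^\times$ and $t_h\in K^\times$ for $h\in\bar E$, with $t_ht_{h^*}=q$. Put

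$$\zeta_{ij}(x)=\Big(\frac{1-x/q}{1-x}\Big)^{\delta_{ij}}\prod_{E\ni h:i\to j}\Big(\frac1{t_h}-x\Big)\prod_{E\ni h:j\to i}\Big(1-\frac{t_h}{qx}\Big).$$

From now on edges range over $\bar E$, and every variable has a *colour* in $I$. For $z,w$ of colours $i,j$, write $\zeta(z,w)=\zeta_{ij}(z/w)$. Then

$$\zeta(z,w)=(\text{monomial})\cdot\Big(\frac{z-qw}{z-w}\Big)^{\delta_{ij}}\prod_{h:i\to j}(w-t_hz). \tag{1}$$

We abbreviate $\zeta[z_1,\dots,z_n]=\prod_{r<s}\zeta(z_r,z_s)$.

**The shuffle algebra.** For $\mathbf n\in\mathbb N^I$, let $\mathcal V_{\mathbf n}$ be the ring of Laurent polynomials in $n_i$ variables of each colour $i$, symmetric in the variables of each colour. The product on $\mathcal V=\bigoplus\mathcal V_{\mathbf n}$ is

$$R*R'=\sum_A R(A)\,R'(A^c)\prod_{z\in A,\ w\notin A}\zeta(z,w), \tag{2}$$

where $A$ runs over the subsets of variables having as many of each colour as $R$ has.

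Let $\mathcal S_{\mathbf n}\subset\mathcal V_{\mathbf n}$ be the ideal defined by the *wheel conditions*: for any three distinct variables $z,z',y$ of colours $i,i,j$,

$$R|_{z'=qz}\ \text{ is divisible by }\ \prod_{h:i\to j}(y-t_hz). \tag{3}$$

When the $t_h$ are distinct, this says that $R$ vanishes at $z'=qz,\ y=t_hz$. Put $\mathcal S=\bigoplus\mathcal S_{\mathbf n}$.

**The quantum loop group.** The algebra $\mathbf U$ has generators $e_{i,d}$ for $i\in I$, $d\in\mathbb Z$. For $z$ of colour $i$, put $e(z)=\sum_d e_{i,d}z^{-d}$. The quadratic relations, for $z,w$ of colours $i,j$, are

$$(z-w)^{\delta_{ij}}\zeta(w,z)\,e(z)e(w)=(z-w)^{\delta_{ij}}\zeta(z,w)\,e(w)e(z). \tag{4}$$

There are cubic relations for each $(i,j,\gamma)$ such that $\flat=\#\{h:i\to j\mid t_h=\gamma\}$ is positive. Take $x_1,x_2,y$ of colours $i,i,j$, and set

$$(a,b,c)=\Big(x_1,\frac y\gamma,\frac{x_2}q\Big),\qquad D=\Big(1-\frac{x_2}{x_1}\Big)\Big(1-\frac y{x_1}\Big)^{\delta_{ij}}\Big(1-\frac y{x_2}\Big)^{\delta_{ij}}.$$

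The relations are

$$\begin{aligned}&D\rho_1\,\zeta[y,x_2,x_1]\;e(x_1)e(x_2)e(y)+D\rho_2\,\zeta[x_1,y,x_2]\;e(x_2)e(y)e(x_1)\\&\qquad+D\rho_3\,\zeta[x_2,x_1,y]\;e(y)e(x_1)e(x_2)=0,\end{aligned} \tag{5}$$

with either of the following two choices.

**(i)** If $\flat=1$, the single relation with

$$\rho_1=\frac{ac}{(a-c)(c-b)},\qquad \rho_2=\frac{ac}{(b-a)(c-b)},\qquad \rho_3=\frac{ac}{(a-c)(b-a)}.$$

**(ii)** For any $\flat$, the relations for $k=1,\dots,\flat$ with

$$\rho_1=\frac{-bc^k}{(a-c)(b-c)^k},\qquad \rho_2=-\sum_{l=1}^k\frac{b^2c^{l-1}a^{k-l}}{(b-c)^l(b-a)^{k+1-l}},\qquad \rho_3=\frac{ba^k}{(a-c)(b-a)^k}.$$

Choice (i) is the cubic relation of [NSS, §1], and (ii) is the family of [NSS, §5], with the factors regrouped. By (1), the coefficients in (4) and (5) are Laurent polynomials.

**Theorem.** *Assume:*

> **(A)** *$q$ is not a root of unity, and $t_{h_1}\cdots t_{h_l}\ne1$ for every closed oriented path $h_1,\dots,h_l$ in $\bar E$ ($l\ge1$, repetitions allowed).*

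*Then sending $e_{i,d}$ to $z^d$, with $z$ of colour $i$, defines an algebra isomorphism $\Upsilon:\mathbf U\to\mathcal S$.*

### 1.2. What was known

The main theorem of Neguţ–Sala–Schiffmann [NSS] is the case $K=\mathbb Q(q,t_h)_{h\in E}$ with choice (i). There (A) holds, as one sees by specializing every $t_h$ to $q^{1/2}$. In [NSS, §5] they sketch the extension, with choice (ii), to fields embedded in $\mathbb C$ so that $|q|<|t_h|<1$. This condition also implies (A).

Their proof has two parts.

- Surjectivity is the main theorem of Neguţ's paper [N1]. It rests on a contour-integral pairing and on the combinatorics of loop words.
- Injectivity uses this pairing, a basis of non-increasing words, and the duality between cubic relations and wheel conditions. It ends with estimates on specially chosen finite-dimensional truncations.

The pairing method was extended to arbitrary functions $\zeta_{ij}$ in [N2]. The recent general framework of Neguţ–Tsymbaliuk [NT] also proceeds through the duality between relations and wheel conditions. The additive analogue of surjectivity was proved by Muthiah–Weekes [MW] using Coulomb branches, and independently by Jindal–Neguţ [JN]. I know of no earlier proof of the theorem for all quivers that avoids the pairing.

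### 1.3. What is new

The new contribution is the proof. We complete both algebras at a multiset of points and split off the $q$-string through a maximal point. Two rewriting moves and Lagrange interpolation then make $\Upsilon$ triangular, which gives injectivity and surjectivity together.

No result about shuffle algebras or quantum groups is quoted. In particular, the surjectivity theorem of [N1] is reproved. The only prerequisites are standard facts about completions and symmetric polynomials.

The argument also strengthens the statements of [NSS] in two ways. It replaces their metric hypothesis by (A), and it shows that in (ii) the single relation $k=\flat$ suffices.

Several ingredients have antecedents. The reduction of wheel conditions to local pieces appears in [N2, §3]. Triangular specialization along $q$-strings is the Gordon filtration technique of [FHHSY, N3]. For a single point, Lemma 2 is the exterior algebra computation of [KS], and Lemma 3 is related to the type $A$ decomposition in [R].

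## 2. The map $\Upsilon$

For a Laurent polynomial $f$, let $\langle f\rangle_{z_1\cdots z_n}$ be the constant term of $f\,e(z_1)\cdots e(z_n)$. On the free algebra, (2) gives

$$\Upsilon\langle f\rangle_{z_1\cdots z_n}=\operatorname{Sym}\big(f\,\zeta[z_1,\dots,z_n]\big), \tag{6}$$

where Sym is the sum over colour-preserving permutations.

**The relations hold in $\mathcal V$.** In (4) and (5), each product of $e$'s comes with $\zeta[\cdots]$ in the reverse order. Under (6), every term therefore acquires the same factor, the product of $\zeta$ over all ordered pairs of distinct variables. This proves (4), and reduces (5) to $\rho_1+\rho_2+\rho_3=0$.

For (i), this identity is $(b-a)+(a-c)+(c-b)=0$. For (ii), it is the factorization of a difference of $k$-th powers, because

$$\frac a{b-a}-\frac c{b-c}=\frac{b(a-c)}{(b-a)(b-c)}.$$

**The image lies in $\mathcal S$.** Set $z'=qz$ in a summand of (6). The summand vanishes unless $z$ precedes $z'$. In that case $y$ follows $z$ or precedes $z'$, so the summand contains $\zeta(z,y)$ or $\zeta(y,qz)$. By (1) and $t_ht_{h^*}=q$, either one supplies the product in (3). The denominators remain nonzero and coprime to that product, since (A) gives $q\neq1$, and $t_h\ne1,q$ for every loop $h$.

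## 3. Reduction to a local statement

Both algebras commute with field extension, so assume that $K$ is algebraically closed.

### 3.1. Points and arrows

A *point* is a pair $u=(i,p)\in I\times K^\times$, and we put $qu=(i,qp)$. For each edge $h:i\to j$, draw an arrow $(i,p)\to(j,t_hp)$. Let $m(u,v)$ be the number of arrows from $u$ to $v$. The involution $h\mapsto h^*$ gives $m(u,v)=m(v,qu)$.

Let $\prec$ be the transitive relation generated by $u\prec qu$ for all $u$, and $u\prec v$ for all arrows $u\to v$. It is a strict partial order. Indeed, a cycle would give $q^st_{h_1}\cdots t_{h_l}=1$ for a closed path, with $s,l\geq 0$ not both zero. If $l=0$, this contradicts (A). If $l>0$, inserting $s$ copies of $h_1,h_1^*$ into the path contradicts (A). Note that

$$u\to v\quad\Longrightarrow\quad u\prec v\prec qu. \tag{7}$$

A *variable at* $(i,p)$ is a variable of colour $i$ expanded as $z=p(1+\xi)$. We also refer to it by its local coordinate $\xi$. For variables $\xi,\eta$ at $u,v$, formula (1) becomes

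$$\zeta(\xi,\eta)=(\text{unit of }K[[\xi,\eta]])\cdot(\xi-\eta)^{N(u,v)},\qquad N(u,v)=m(u,v)+\delta_{u,qv}-\delta_{u,v}. \tag{8}$$

### 3.2. Completion

The degree $\mathbf n$ part of the free algebra is a finite direct sum of Laurent polynomial rings, one for each sequence of colours. It is a finitely generated $\mathcal V_{\mathbf n}$-module under $R\langle f\rangle=\langle Rf\rangle$.

The relations in this degree are spanned by the elements obtained as follows. Multiply (4) or (5) on both sides by series $e(\cdot)$, multiply by any Laurent polynomial $f$ in all the variables, and take the constant term. So the relations form a submodule. By (6), $\Upsilon:\mathbf U_{\mathbf n}\to\mathcal S_{\mathbf n}$ is a map of finitely generated $\mathcal V_{\mathbf n}$-modules. It suffices to prove that its completion at each maximal ideal is bijective.

A maximal ideal of $\mathcal V_{\mathbf n}$ is a multiset $\nu=\sum\nu(u)\,u$ of points, with $n_i$ points of colour $i$. Let $V_\nu$ and $U_\nu$ be the completions of $\mathcal V_{\mathbf n}$ and $\mathbf U_{\mathbf n}$ there. Completion is exact, and it splits each Laurent polynomial ring into the power series rings at the points above $\nu$. This gives the following description.

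- $V_\nu$ consists of the power series in $\nu(u)$ variables at each point $u$, symmetric in the variables at each point.
- $U_\nu$ is the sum of subspaces $[v_1\cdots v_n]$, one for each ordering of $\nu$. This subspace consists of the elements $\langle f\rangle_{\xi_1\cdots\xi_n}$, with $\xi_r$ at $v_r$ and $f\in K[[\xi_1,\dots,\xi_n]]$. The relations are those above, with $f$ now any power series.
- Formulas (2) and (6) hold with "point" in place of "colour".

These spaces are linearly compact. Thus continuous images and finite sums of closed subspaces are closed, and the completed tensor product $\hat\otimes$ is exact. Concretely, $K[[x]]\hat\otimes M=M[[x]]$.

Concatenation defines products $U_\alpha\hat\otimes U_\beta\to U_{\alpha+\beta}$, which $\Upsilon$ takes to shuffle products. For closed subspaces $M,M'$, we write $MM'$ for the image of $M\hat\otimes M'$. For graded subspaces, this is understood degree by degree. In particular, $[v_1\cdots v_n]=[v_1]\cdots[v_n]$.

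Let $S_\nu\subset V_\nu$ be the ideal defined by the *local wheel conditions*: for every arrow $u\to v$ and all variables $\xi,\xi',\eta$ at $u,qu,v$,

$$R|_{\xi'=\xi}\ \text{ is divisible by }\ (\xi-\eta)^{m(u,v)}. \tag{9}$$

Since (3) implies (9), we have $\Upsilon(U_\nu)\subset\mathcal S_{\mathbf n}V_\nu\subset S_\nu$. The Theorem therefore follows from the next statement.

**Proposition.** *For every finite multiset $\nu$, the map $\Upsilon:U_\nu\to S_\nu$ is bijective.*

### 3.3. Two moves

**Lemma 1.**

(a) *If $u\ne v$ and $N(u,v)=0$, then $[v\,u]\subset[u\,v]$.*

(b) *If $u\to v$ and $u'=qu$, then $[v\,u\,u']\subset[u\,u'\,v]+[u'\,v\,u]$.*

*Proof.* (a) With $z,w$ at $u,v$, the coefficient on the right of (4) is a unit.

(b) Let $\gamma$ be the parameter of the arrow, so that $\flat=m(u,v)$. Use (5) with $x_1,x_2,y$ at $u,u',v$, taking $k=\flat$ in case (ii). By (7), these points are distinct, so $D$ is a unit. Also by (7),

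$$N(u',u)=1,\qquad N(u',v)=0,\qquad N(u,v)=\flat.$$

Hence $\zeta[x_2,x_1,y]$ is a unit times $(a-c)(b-a)^\flat$, the denominator of $\rho_3$. So the third coefficient in (5) is a unit. ∎

## 4. One string

We prove the Proposition by induction on the size of $\nu$. The case $\nu=0$ is trivial. Fix $\nu\neq0$, and choose a $\prec$-maximal point $u_0$ of its support.

The *string* is the chain $u_0\succ u_1\succ u_2\succ\cdots$, where $u_r=q^{-r}u_0$. Call a point $v$ *low* if $v\not\succeq u_0$. Apart from $u_0$, all points of $\nu$ and of the string are low. From (7) we get:

> **(F)** There are no arrows between points of the string. For a low point $v$, there is at most one $r$ with $u_r\to v$, and this $r$ is at least $1$.

Lemma 1(a) gives

$$[w\,u_s]\subset[u_s\,w]\quad\text{unless } w=u_{s+1}\text{ or }u_s\to w. \tag{10}$$

In this section, $\alpha$ is a multiset supported on the string. Put $\alpha_r=\alpha(u_r)$, and let $\xi_{r,1},\dots,\xi_{r,\alpha_r}$ be the variables at $u_r$.

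**Lemma 2.** *The map $\Upsilon:U_\alpha\to V_\alpha$ is bijective.*

*Proof.* By (F) and (10), $U_\alpha$ equals the subspace of the single word whose indices weakly decrease. Let $z_1,\dots,z_n$ be its variables. Let $W$ be the group permuting the variables at each point, and let $\Delta=\prod(z_r-z_s)$ over pairs $r<s$ at the same point. By (8), $G=\Delta\,\zeta[z_1,\dots,z_n]$ is a unit. So the map $\theta(f)=\langle f/G\rangle_{z_1\cdots z_n}$ is onto $U_\alpha$.

Let $z,w$ be adjacent variables at the same point, and let $\sigma$ be their transposition. The series $g(z,w)=(z-w)\zeta(z,w)$ is a unit. After renaming the variables on one side, relation (4) says that

$$\big\langle(f+\sigma f)\,g(w,z)\big\rangle_{\cdots zw\cdots}=0\quad\text{for all }f.$$

Since $G\,g(w,z)$ is a $\sigma$-invariant unit, it follows that $\theta(\sigma f)=-\theta(f)$.

Averaging over $W$, every element of $U_\alpha$ is $\theta$ of an alternating series, so it equals $\theta(\Delta R)$ for some $R\in V_\alpha$. By (6), $\Upsilon\theta(\Delta R)=|W|\,R$. This proves both injectivity and surjectivity. ∎

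We identify $U_\alpha$ with $V_\alpha$ from now on.

Call $\alpha$ a *partition* if $\alpha_0\ge\alpha_1\ge\cdots$. In that case, let $B_\alpha$ be the ring of power series in new variables $x_1,\dots,x_{\alpha_0}$ that are symmetric in each block $\{x_k:\alpha_{r+1}<k\le\alpha_r\}$. Define

$$\varphi_\alpha:V_\alpha\to B_\alpha,\qquad \xi_{r,k}\mapsto x_k.$$

**Lemma 3.** *Let $J=\sum U_{\alpha-u_r}[u_r]$, summed over $r\ge1$ with $\alpha_r>0$.*

(a) *If $\alpha$ is not a partition, then $U_\alpha=J$.*

(b) *If $\alpha$ is a partition, then $U_\alpha=C_\alpha+J$ for a closed subspace $C_\alpha$ that $\varphi_\alpha$ maps isomorphically onto $B_\alpha$.*

*Proof.* The subspace $J$ is an ideal of the commutative ring $V_\alpha$. Put $P_r(T)=\prod_k(T-\xi_{r,k})$, and divide with remainder:

$$P_{r-1}=Q_{r-1}P_r+\mathrm{rem}_r\qquad(r\ge1).$$

Lagrange interpolation at the roots of $P_r$ gives

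$$\mathrm{rem}_r(T)=\sum_k\frac{P_{r-1}(\xi_{r,k})}{P_r'(\xi_{r,k})}\prod_{l\ne k}(T-\xi_{r,l}).$$

Compare this with the shuffle product $V_{\alpha-u_r}\hat\otimes V_{u_r}\to V_\alpha$. By (8) and (F), the product of $\zeta$'s in the term $A^c=\{\xi_{r,k}\}$ of (2) is $P_{r-1}(\xi_{r,k})/P'_r(\xi_{r,k})$ times a unit of $V_{\alpha-u_r}\hat\otimes V_{u_r}$. Hence all coefficients of $\mathrm{rem}_r$ lie in $J$.

(a) If $\alpha_{r-1}<\alpha_r$, then $\mathrm{rem}_r=P_{r-1}$ is monic, so $1\in J$.

(b) Each $Q_r$ is monic, and its other coefficients have no constant term. Let $C_\alpha$ be the ring of power series in these coefficients. Modulo $J$ we have $P_r=Q_rQ_{r+1}\cdots$, and the coefficients of the $P_r$ generate $V_\alpha$ topologically. So $V_\alpha=C_\alpha+J$. Finally,

$$\varphi_\alpha(Q_r)=\prod_{\alpha_{r+1}<k\le\alpha_r}(T-x_k).$$

Thus the generators of $C_\alpha$ go to the elementary symmetric functions of the blocks, which are free power series generators of $B_\alpha$. ∎

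Let $U'$ be the sum of the subspaces of all words in low letters, including the empty word. Iterating Lemma 3 gives

$$U_\alpha\subset\sum_{\substack{\lambda\text{ a partition}\\ \lambda_0=\alpha_0}}C_\lambda\,U'. \tag{11}$$

## 5. Spanning

Let $\Lambda$ be the finite set of partitions $\lambda\le\nu$ with $\lambda_0=\nu(u_0)$. Here $\le$ is inclusion of multisets.

**Lemma 4.** $\displaystyle U_\nu=\sum_{\lambda\in\Lambda}C_\lambda\,U_{\nu-\lambda}$.

*Proof.* Put $L_k=[u_k\cdots u_1u_0]$, which equals $U_{u_0+\dots+u_k}$ by (10), and put $M=\sum_kL_kU'$. We claim that

$$[v]\,L_k\subset M\quad\text{for every low point }v.$$

If $v$ is on the string, this is (11) with $\alpha_0=1$. Suppose that $v$ is off the string. If there is no arrow $u_r\to v$ with $r\le k$, then (10) gives $[v]L_k\subset L_k[v]$.

Otherwise, by (F), there is exactly one such $r$, and $r\geq1$. Move $v$ past $u_k,\dots,u_{r+1}$ by (10), and apply Lemma 1(b) to $[v\,u_r\,u_{r-1}]$. Then $[v]L_k$ is contained in

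$$[u_k\cdots u_{r+1}]\,\Big([u_r\,u_{r-1}\,v]+[u_{r-1}\,v\,u_r]\Big)\,[u_{r-2}\cdots u_0],$$

where the outer words may be empty. In the first summand, (10) moves $v$ to the right end, so this summand lies in $L_k[v]$. In the second, (10) moves the letters $u_{r-1},\dots,u_0$, in this order, to the front. Each such $u_s$ passes only $v$ and letters $u_l$ with $l\ge s+2$. So this summand lies in $L_{r-1}U'$, and the claim follows.

Let $H$ be the sum of all $U_\alpha$ with $\alpha$ supported on the string. The claim gives

$$U'[u_0]\subset U'M\subset M\subset HU'.$$

Hence $HU'$ contains $1$ and is stable under right multiplication by $[u_0]$ and by low letters. It therefore contains $U_\nu$. Now apply (11) to $H$ and take the part of degree $\nu$. ∎

## 6. Triangularity

For $\lambda\in\Lambda$, substitute $\xi_{r,k}\mapsto x_k$ for $k\le\lambda_r$. Leave the other variables of $V_\nu$ unchanged, and call them *free*. This defines a map that we again denote by

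$$\varphi_\lambda:V_\nu\to B_\lambda\hat\otimes V_{\nu-\lambda}.$$

Let $\psi_\lambda:C_\lambda\hat\otimes U_{\nu-\lambda}\to S_\nu$ be multiplication followed by $\Upsilon$. By Lemma 3 and the induction hypothesis, the map

$$\iota_\lambda=\varphi_\lambda\hat\otimes\Upsilon:\ C_\lambda\hat\otimes U_{\nu-\lambda}\longrightarrow B_\lambda\hat\otimes S_{\nu-\lambda}$$

is bijective.

Let $A_\lambda=\{\xi_{r,k}:k\le\lambda_r\}$, and put

$$Z_\lambda=\varphi_\lambda\Big(\prod_{\xi\in A_\lambda,\ y\text{ free}}\zeta(\xi,y)\Big).$$

The substitution makes sense here, and in each term of (2), because it never identifies two variables at the same point.

By (8), $Z_\lambda$ is a unit times a product of powers of the forms $x_k-y$. Let $\ell$ be the largest index with $k\le\lambda_\ell$, and let $y$ be a free variable at $v$. Since $v$ is low, the exponent of $x_k-y$ telescopes to

$$\sum_{r=0}^{\ell}N(u_r,v)=\delta_{v,u_{\ell+1}}+\sum_{r=1}^{\ell}m(u_r,v). \tag{12}$$

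These exponents are nonnegative, so $Z_\lambda$ is a nonzero element of the domain $B_\lambda\hat\otimes V_{\nu-\lambda}$.

**Lemma 5.** *For $\lambda,\mu\in\Lambda$, we have $\varphi_\lambda\psi_\mu=0$ unless $\lambda\le\mu$. Moreover, $\varphi_\lambda\psi_\lambda=Z_\lambda\,\iota_\lambda$.*

*Proof.* Expand $\psi_\mu$ by (2). Each set $A$ contains all the variables at $u_0$. If $k\le\lambda_{r+1}$, then $\varphi_\lambda$ kills $\zeta(\xi_{r,k},\xi_{r+1,k})$. So in a surviving term, $\xi_{r,k}\in A$ forces $\xi_{r+1,k}\in A$. Thus $A\supset A_\lambda$, which requires $\mu\ge\lambda$. For $\mu=\lambda$, only the term $A=A_\lambda$ remains. ∎

**Lemma 6.** *Let $R\in S_\nu$ and $\lambda\in\Lambda$. Suppose that $\varphi_\mu R=0$ for all $\mu>\lambda$ in $\Lambda$. Then $\varphi_\lambda R\in Z_\lambda\cdot(B_\lambda\hat\otimes S_{\nu-\lambda})$.*

*Proof.* The forms $x_k-y$ are pairwise coprime in the ring of all power series in the $x_k$ and the free variables. So we may check divisibility by $Z_\lambda$ one form at a time. By (F), at most one term on the right of (12) is nonzero, which leaves two cases.

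- Suppose $v=u_{\ell+1}$. Since $\lambda_{\ell+1}<k\le\lambda_\ell$ and $y$ is free, $\mu=\lambda+u_{\ell+1}$ belongs to $\Lambda$. Up to renaming variables, setting $y=x_k$ in $\varphi_\lambda R$ gives $\varphi_\mu R=0$. So $x_k-y$ divides $\varphi_\lambda R$.
- Suppose $u_r\to v$ with $1\le r\le\ell$. Both $\xi_{r,k}$ and $\xi_{r-1,k}$ are sent to $x_k$. By (9), $(x_k-y)^{m(u_r,v)}$ divides $\varphi_\lambda R$.

Hence $\varphi_\lambda R=Z_\lambda R'$ for a power series $R'$. It lies in $B_\lambda\hat\otimes V_{\nu-\lambda}$, because $\varphi_\lambda R$ and $Z_\lambda$ both have the required symmetry.

Now take a condition (9) involving three free variables $\xi,\xi',\eta$. It holds for $\varphi_\lambda R$. The series $Z_\lambda|_{\xi'=\xi}$ is nonzero and coprime to $\xi-\eta$, since each of its linear factors involves some $x_k$. So the condition holds for $R'$. Therefore $R'\in B_\lambda\hat\otimes S_{\nu-\lambda}$. ∎

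**Proof of the Proposition.** List $\Lambda$ in a total order refining $\le$.

*Injectivity.* By Lemma 4, a nonzero $f\in U_\nu$ is the sum of the images of some elements $f_\lambda\in C_\lambda\hat\otimes U_{\nu-\lambda}$. Take the last $\lambda$ with $f_\lambda\ne0$. Lemma 5 gives

$$\varphi_\lambda\Upsilon(f)=Z_\lambda\,\iota_\lambda(f_\lambda)\ne0.$$

*Surjectivity.* Let $0\ne R\in S_\nu$. For the first element $\nu(u_0)\,u_0$ of $\Lambda$, the map $\varphi$ only renames variables. So there is a last $\lambda$ with $\varphi_\lambda R\ne0$. By Lemma 6 and the surjectivity of $\iota_\lambda$, we have $\varphi_\lambda R=Z_\lambda\iota_\lambda(f_\lambda)$ for some $f_\lambda$. By Lemma 5, the element $R-\psi_\lambda(f_\lambda)$ of $S_\nu$ is killed by $\varphi_\lambda$ and by all later $\varphi_\mu$. Repeating this at most $|\Lambda|$ times reaches $0$, so $R$ is in the image of $\Upsilon$.

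This proves the Proposition, and with it the Theorem. ∎
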